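\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Log}{\mathrm{Log}^{+}(\tau)}
\newcommand{\lb}{\bar\lambda}

\title[The Brown measure of an $R$-diagonal perturbation]
{The Brown measure of a free sum with an $R$-diagonal summand:
a variational proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46L54. Secondary: 31A05}
\keywords{Brown measure, $R$-diagonal operator, Fuglede--Kadison determinant,
Legendre transform}

\begin{document}

\begin{abstract}
Let $X_1$ and $X_2$ be $*$-free operators, not necessarily bounded, with $X_2$
$R$-diagonal. Bercovici, Kitagawa, and Zhong found the support, the density,
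and the atoms of the Brown measure of $X_1+X_2$, and they ruled out a singular
continuous part. We give a short proof of all these results. It rests on a
formula that expresses the logarithmic potential as the maximum of a concave
function on $[0,1]$. The boundary theory of subordination functions is not
needed, and neither are estimates for regularized densities. The proof also
shows that, apart from finitely many atoms, all the mass lies in the open set
on which the density formula holds.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal A$ be a von Neumann algebra with a faithful normal tracial state
$\tau$, and let $\Log$ be the algebra of affiliated operators $T$ such that
$\tau(\log^+|T|)<\infty$. The Brown measure \cite{Br,HS} of $T\in\Log$ is the
unique probability measure $\mu_T$ on $\CC$ that integrates $\log^+|\zeta|$
and satisfies
\begin{equation}\label{eq:brown}
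\tau\log|T-\lambda|=\int_\CC\log|\zeta-\lambda|\,d\mu_T(\zeta),
\qquad\lambda\in\CC .
\end{equation}
Thus $\mu_T=\frac1\pi\partial_\lambda\partial_{\lb}\,\tau\log|T-\lambda|^2$ as
a distribution. For normal $T$, it is the usual spectral distribution.

We study $\mu_X$ for $X=X_1+X_2$, where $X_1$ and $X_2$ are $*$-free and $X_2$
is $R$-diagonal. The last condition means that $X_2$ has the $*$-distribution
of $UH$, with $U$ a Haar unitary $*$-free from $H\ge0$. The case $X_1=0$ is due
to Haagerup and Larsen \cite{HL} and to Haagerup and Schultz \cite{HS}. Biane
and Lehner \cite{BL} computed further examples, and circular $X_2$ was treated
in \cite{Zh,BYZ}. The general case was settled by Bercovici, Kitagawa, and
Zhong \cite{BKZ}. Their result has since been applied to random matrices
\cite{HZ} and to infinitely divisible perturbations \cite{KPZ}.

To state it, write $\kappa(T)=\mu_{|T|}(\{0\})$ and
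$m_{\pm2}(T)=\tau(|T|^{\pm2})$, with $m_{-2}(T)=\infty$ if $\kappa(T)>0$. Both
moments lie in $(0,\infty]$ when $T\ne0$. Put
\[
\sigma_t(T)=\inf\{x\ge0:\mu_{|T|}((x,\infty))\le t\},\qquad
J_q(T)=\int_0^q\log\sigma_t(T)\,dt,\quad 0\le q\le1 .
\]
The following sets are those of \cite[Definition 3.1 and Lemma 3.2]{BKZ}:
\begin{align*}
S&=\{\lambda:\kappa(X_1-\lambda)+\kappa(X_2)\ge1\},\\
F_1&=\{\lambda:m_{-2}(X_1-\lambda)\,m_2(X_2)\le1\},\\
F_2&=\{\lambda:m_{2}(X_1-\lambda)\,m_{-2}(X_2)\le1\},\qquad
\Omega=\CC\setminus(S\cup F_1\cup F_2).
\end{align*}

\begin{thm}\label{thm:main}
Let $X_1,X_2\in\Log\setminus\CC$ be $*$-free, with $X_2$ $R$-diagonal, and let
$X=X_1+X_2$.
\begin{enumerate}
\item The set $S$ is finite, $\Omega$ is open, and the support of $\mu_X$ is
$\overline\Omega$.
\item On $\Omega$, the measure $\mu_X$ has a real-analytic, strictly positive
density. It is given by \eqref{eq:density} below.
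\item We have $\mu_X(F_1\cup F_2)=0$. In particular, $\mu_X$ has no singular
continuous part, and its atoms lie in $S$.
\item Let $\lambda_0\in S$, $a=\kappa(X_1-\lambda_0)$, and $b=\kappa(X_2)$.
Then
\begin{gather}
\mu_X(\{\lambda_0\})=\lim_{r\downarrow0}\frac1{2\pi\log r}
\int_0^{2\pi}J_b(X_1-\lambda_0-re^{i\theta})\,d\theta,\label{eq:atom}\\
a+b-1\le\mu_X(\{\lambda_0\})\le\frac{a+b-1}{a}\,\mu_{X_1}(\{\lambda_0\}).
\label{eq:atombounds}
\end{gather}
\item If $X_1$ is normal, then for every $\lambda_0\in\CC$,
\[
\mu_X(\{\lambda_0\})=(\mu_{X_1}(\{\lambda_0\})+\mu_{X_2}(\{0\})-1)_+ .
\]
\end{enumerate}
\end{thm}

This statement contains Theorems 1.1, 3.7, 3.13, 4.1, and 4.7 of \cite{BKZ}.
Part (3) says slightly more: in \cite{BKZ}, the restriction of $\mu_X$ to
$F_1\cap\partial\Omega$ is shown only to be absolutely continuous.

Our method is to write
\begin{equation}\label{eq:intro}
\tau\log|X-\lambda|^2=\max_{0\le p\le1}\varphi(\lambda,p),
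\end{equation}
where $\varphi$ is concave in $p$ and is itself an explicit infimum. This one
formula holds at every $\lambda$. On $\Omega$ the maximum is interior and
nondegenerate, which gives (2). On $F_1$ and $F_2$ it is attained at an
endpoint, and a single trial point in the infimum gives a quadratic upper
bound that leads to (3). Finally, $\varphi$ differs from
$2J_{1-p}(X_1-\lambda)+2J_p(X_2)$ by at most $2\log2$, which gives (4).

The proof in \cite{BKZ} classifies the boundary values of the subordination
functions through Denjoy--Wolff theory, and uses the continuity of
Denjoy--Wolff points. It then bounds regularized densities near $F_1$,
estimates a flux around $F_2$, and invokes \cite[Theorem 4.5]{Zh} and the
subharmonicity of $J_q$. None of these steps occurs here. From free
probability we use only Theorems \ref{thm:sym} and \ref{thm:sub} below. We do
keep three short arguments from \cite{BKZ}, and we prove them again: the
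identity \eqref{eq:logid}, the Schwarz inequality in Lemma \ref{lem:f} (which
goes back to \cite{BYZ}), and the use of circular means and of the concavity
of $q\mapsto J_q$ in Section \ref{sec:atoms}.

Formula \eqref{eq:intro} is suggested by an identity for $n\times n$ matrices.
If $U,V$ are independent Haar unitary matrices and $e_k$ is the $k$th
elementary symmetric function of the eigenvalues, then
\[
\mathbb E|\det(A+UBV)|^2=\sum_{k=0}^n\binom nk^{-2}e_{n-k}(A^*A)\,e_k(B^*B);
\]
see Marcus, Spielman, and Srivastava \cite{MSS}. The function $\varphi$ plays
the role of the exponential rate of the term $k=pn$. Such rates are described
by Legendre transforms in \cite{JKM}. We use this only as motivation. Other
variational formulas appear in \cite{AJ,BCG}, for the potential of a free
convolution outside its support, and in \cite{Ka}, for matrix-valued
semicircular operators.

Section \ref{sec:var} proves \eqref{eq:intro}. Section \ref{sec:density}
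treats $\Omega$, and Section \ref{sec:reg} treats $F_1\cup F_2$ and $S$.
Section \ref{sec:ex} contains an example.

\section{Logarithmic integrals and a variational formula}\label{sec:var}

We use the following standard facts about determinants (\cite{FuK} and
\cite[Section 2]{HS}). For $T,R\in\Log$, and for $N\in\mathcal A$ with
$\|N\|<1$,
\begin{equation}\label{eq:FK}
\tau\log|TR|=\tau\log|T|+\tau\log|R|,\qquad
\tau\log|1+N|=\Re\,\tau\log(1+N).
\end{equation}
In particular, $\tau\log(R^*TR)=\tau\log T+\tau\log|R|^2$ if $T\ge0$. The
operators $|T|$ and $|T^*|$ have the same distribution.

For a probability measure $\nu$ on $\RR$, let $\widetilde\nu$ be its
symmetrization. On the upper half-plane $\CC^+$, set
$G_\nu(z)=\int(z-x)^{-1}d\nu(x)$ and $H_\nu(z)=1/G_\nu(z)-z$.

\begin{thm}[{\cite{NS,HL}, \cite[Section 3]{HS}}]\label{thm:sym}
If $A$ and $B$ are $*$-free affiliated operators and $B$ is $R$-diagonal, then
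$\widetilde\mu_{|A+B|}=\widetilde\mu_{|A|}\boxplus\widetilde\mu_{|B|}$.
\end{thm}

This is often stated with $A$ also $R$-diagonal. The usual reduction takes a
Haar unitary $U$ that is $*$-free from $\{A,B\}$. Then $UA$ is $R$-diagonal
and $*$-free from $B$, and $|UA+B|=|A+U^*B|$ is distributed like $|A+B|$.

\begin{thm}[{\cite{Vo,Bi,BB}}]\label{thm:sub}
Let $\nu_1,\nu_2$ be probability measures on $\RR$ other than point masses.
There is a unique pair of analytic maps $\omega_1,\omega_2:\CC^+\to\CC^+$ such
that $\omega_j(iy)/iy\to1$ as $y\to\infty$ and
\[
G_{\nu_1\boxplus\nu_2}(z)=G_{\nu_1}(\omega_1(z))=G_{\nu_2}(\omega_2(z))
=\frac1{\omega_1(z)+\omega_2(z)-z},\qquad z\in\CC^+ .
\]
\end{thm}

If $\nu_1$ and $\nu_2$ are symmetric, uniqueness gives
$\omega_j(z)=-\overline{\omega_j(-\bar z)}$. Hence
$\omega_j(i\varepsilon)=i\eta_j(\varepsilon)$ with $\eta_j(\varepsilon)>0$ for
every $\varepsilon>0$.

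For $T\in\Log\setminus\{0\}$, $s\in\RR$, and $p\in[0,1]$, define
\[
f_T(s)=\tau\log(|T|^2+e^s),\qquad
u_T(p)=\inf_{s\in\RR}\,(f_T(s)-ps)\in[-\infty,\infty).
\]
With $P=e^s(|T|^2+e^s)^{-1}$, we have $f_T'=\tau(P)$ and $f_T''=\tau(P-P^2)$.
Therefore
\begin{equation}\label{eq:convex}
0<f_T''\le f_T'(1-f_T'),
\end{equation}
with equality only if $|T|$ is a scalar. The function $f_T'$ increases from
$\kappa(T)$ to $1$, and monotone convergence gives the increasing limits
\begin{equation}\label{eq:moments}
\lim_{s\downarrow-\infty}e^{-s}f_T'(s)=m_{-2}(T),\qquad
\lim_{s\uparrow\infty}e^{s}(1-f_T'(s))=m_2(T).
\end{equation}
The infimum defining $u_T(p)$ is attained at $s$ if $f_T'(s)=p$. The function
$u_T$ is upper semicontinuous, with $u_T(0)=\tau\log|T|^2$ and $u_T(1)=0$.

From now on, \emph{$p$ and $q$ are related by $p+q=1$}. Given
$A,B\in\Log\setminus\{0\}$, set
\begin{equation}\label{eq:phi}
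\varphi(p)=u_A(p)+u_B(q)+2p\log p+2q\log q,\qquad 0\le p\le1,
\end{equation}
where $0\log0=0$. Thus $\varphi(0)=\tau\log|A|^2$ and
$\varphi(1)=\tau\log|B|^2$. Substituting $e^s=px/q$ in $u_A$ and $e^s=qy/p$ in
$u_B$, we obtain
\begin{equation}\label{eq:phi2}
\varphi(p)=\inf_{x,y>0}\bigl\{\tau\log(q|A|^2+px)+\tau\log(p|B|^2+qy)
-p\log x-q\log y\bigr\},
\end{equation}
which also holds at $p=0,1$. The expression in braces is concave in $p$, so
$\varphi$ is concave on $[0,1]$.

\begin{thm}\label{thm:var}
Let $A,B\in\Log\setminus\{0\}$ be $*$-free, with $B$ $R$-diagonal. Then
\[
\tau\log|A+B|^2=\max_{0\le p\le1}\varphi(p).
\]
Suppose that this number is finite, and let $\eta_1,\eta_2$ be associated as
above with $\nu_1=\widetilde\mu_{|A|}$ and $\nu_2=\widetilde\mu_{|B|}$. Then
every limit point of $(f_A'(2\log\eta_1),f_B'(2\log\eta_2))$ as
$\varepsilon\downarrow0$ has the form $(p,1-p)$, where $p$ maximizes $\varphi$.
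\end{thm}

\begin{proof}
Put $(T_0,T_1,T_2)=(A+B,A,B)$, $\eta_0=\varepsilon$, and
$\Lambda_j=\tau\log(|T_j|^2+\eta_j^2)$. Theorems \ref{thm:sym} and
\ref{thm:sub} at $z=i\varepsilon$ say that
\[
\eta_j\,\tau\bigl((|T_j|^2+\eta_j^2)^{-1}\bigr)=\gamma
:=\frac1{\eta_1+\eta_2-\eta_0},\qquad j=0,1,2 .
\]
Hence $d\Lambda_j/d\varepsilon=2\gamma\,d\eta_j/d\varepsilon$, and it follows
that $\Lambda_1+\Lambda_2-\Lambda_0+2\log\gamma$ has derivative zero. As
$\varepsilon\to\infty$, we have $\Lambda_j=2\log\varepsilon+o(1)$ and
$\gamma\varepsilon\to1$. So, as in \cite[Lemma 2.5]{BKZ},
\begin{equation}\label{eq:logid}
\Lambda_0=\Lambda_1+\Lambda_2+2\log\gamma .
\end{equation}
The numbers $p_j=\gamma\eta_j\in(0,1]$ satisfy $p_1+p_2=1+p_0$. Also,
$p_1=f_A'(2\log\eta_1)$ and $p_2=f_B'(2\log\eta_2)$.

Fix $p\in[0,1]$ and take $x=y=\eta_1\eta_2$ in \eqref{eq:phi2}. We have
\[
\tau\bigl((q|A|^2+px)(|A|^2+\eta_1^2)^{-1}\bigr)=q(1-p_1)+pp_2\le p_2 .
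\]
By Jensen's inequality, $\tau\log(q|A|^2+px)\le\Lambda_1+\log p_2$. Similarly,
$\tau\log(p|B|^2+qy)\le\Lambda_2+\log p_1$. Thus
\[
\varphi(p)\le\Lambda_1+\Lambda_2+\log\frac{p_1p_2}{\eta_1\eta_2}=\Lambda_0 .
\]
Letting $\varepsilon\downarrow0$ gives $\varphi(p)\le\tau\log|A+B|^2$.

For the converse we may assume that $\tau\log|A+B|^2$ is finite. Then
$p_0\to\kappa(A+B)=0$ as $\varepsilon\downarrow0$, so every limit point of
$(p_1,p_2)$ has the form $(p,q)$. We have
$u_{T_j}(p_j)=\Lambda_j-2p_j\log\eta_j$ for $j=1,2$. If $\varepsilon\le1$, then
$\gamma\ge p_0$, and \eqref{eq:logid} gives
\begin{align*}
\sum_{j=1}^2\bigl(u_{T_j}(p_j)+2p_j\log p_j\bigr)
&=\Lambda_1+\Lambda_2+2(1+p_0)\log\gamma\\
&=\Lambda_0+2p_0\log\gamma\ \ge\ \tau\log|A+B|^2+2p_0\log p_0 .
\end{align*}
By upper semicontinuity, $\varphi(p)\ge\tau\log|A+B|^2$ at each limit point.
\end{proof}

\section{The calculation of the density}\label{sec:density}

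In this section and the next, $X_1$ and $X_2$ are as in Theorem
\ref{thm:main}. We apply Section \ref{sec:var} with $A=X_1-\lambda$ and
$B=X_2$, and we write
\[
L(\lambda)=\tau\log|X-\lambda|^2=\max_p\varphi(\lambda,p),\qquad
f(\lambda,s)=f_{X_1-\lambda}(s).
\]
The subscripts $\lambda,\lb,s,p$ denote partial derivatives. We abbreviate
\[
Z=\lambda-X_1,\qquad \eta=e^{s/2},\qquad h=Z^*Z+\eta^2,\qquad k=ZZ^*+\eta^2 .
\]
By the polar decomposition, $Zh^{-1/2}=k^{-1/2}Z$, and this operator is
bounded.

\begin{lem}\label{lem:f}
The function $f$ is real-analytic on $\CC\times\RR$, and
\[
f_{\lambda\lb}=\eta^2\tau(h^{-1}k^{-1})>0,\qquad
f_{s\lb}=-\eta^2\tau(Zh^{-2}),\qquad
|f_{s\lb}|^2\le f_{\lambda\lb}\,f_{ss}.
\]
The sets $S$, $F_1$, and $F_2$ are closed, so $\Omega$ is open.
\end{lem}

\begin{proof}
Let $\tau_2=\tau\otimes\mathrm{Tr}$. For $z\in\CC$ and $w\in\RR$, consider
\[
M=\begin{pmatrix}\eta&-Z^*\\Z&\eta\end{pmatrix},\qquad
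M^{-1}=\begin{pmatrix}\eta h^{-1}&h^{-1}Z^*\\-k^{-1}Z&\eta k^{-1}\end{pmatrix},
\qquad K=\begin{pmatrix}w&-\bar z\\z&w\end{pmatrix}.
\]
Since $M^*M=\mathrm{diag}(h,k)$, we have $f=\tau_2\log|M|$. Replacing
$(\lambda,\eta)$ by $(\lambda+z,\eta+w)$ replaces $M$ by $M(1+M^{-1}K)$, and
$M^{-1}$ is bounded. For small $z$ and $w$, \eqref{eq:FK} shows that $f$
changes by the convergent power series $\Re\,\tau_2\log(1+M^{-1}K)$. The
coefficients of $\bar z$ and $z\bar z$ in this series are
\[
f_{\lb}=\tau(Zh^{-1}),\qquad
f_{\lambda\lb}=\eta^2\tau(h^{-1}k^{-1})=\eta^2\|h^{-1/2}k^{-1/2}\|_2^2>0 .
\]
Differentiating the first in $s$ gives $f_{s\lb}$. We have
$f_{ss}=\eta^2\|Zh^{-1}\|_2^2$ and
$\tau(Zh^{-2})=\tau(h^{-1/2}k^{-1/2}\cdot Zh^{-1})$, so the stated inequality
is the Schwarz inequality.

By \eqref{eq:moments}, the functions $m_{\pm2}(X_1-\lambda)$ are suprema of
continuous functions of $\lambda$, while
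$\kappa(X_1-\lambda)=\inf_sf_s(\lambda,s)$ is an infimum of such functions.
Hence the three sets are closed.
\end{proof}

\begin{lem}\label{lem:max}
Let $\lambda\in\Omega$, $a=\kappa(X_1-\lambda)$, and $b=\kappa(X_2)$. Then
$\varphi(\lambda,\cdot)$ has a unique maximizer $p$. It lies in $(a,1-b)$, and
$\varphi_{pp}(\lambda,p)<0$.
\end{lem}

\begin{proof}
The interval $(a,1-b)$ is nonempty because $\lambda\notin S$. For $p$ in this
interval, define $s,t,\alpha,\beta$ by
\begin{equation}\label{eq:st}
f_A'(s)=p,\qquad f_B'(t)=q,\qquad \alpha=f_A''(s),\qquad\beta=f_B''(t).
\end{equation}
Then $u_A'(p)=-s$ and $u_B'(q)=-t$, so
\begin{equation}\label{eq:phip}
\varphi_p=t-s+2\log\frac pq,\qquad
D:=-\varphi_{pp}=\frac1\alpha+\frac1\beta-\frac2{pq}.
\end{equation}
By \eqref{eq:convex}, $D>0$ unless $|A|$ and $|B|$ are both scalars. In that
case the products defining $F_1$ and $F_2$ would be reciprocals, which is
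impossible for $\lambda\in\Omega$.

Let $p\downarrow a$, so that $s\to-\infty$. If $a>0$, then $t$ and $\log(p/q)$
have finite limits, and $\varphi_p\to+\infty$. If $a=0$, then $t\to+\infty$,
and by \eqref{eq:moments},
\[
e^{\varphi_p}=q^{-2}\cdot e^{-s}f_A'(s)\cdot e^t(1-f_B'(t))
\longrightarrow m_{-2}(A)\,m_2(B)>1,
\]
since $\lambda\notin F_1$. So $\varphi_p>0$ near $a$. Exchanging $(A,p)$ with
$(B,q)$ and using $\lambda\notin F_2$, we find that $\varphi_p<0$ near $1-b$.
Thus $\varphi_p$ has exactly one zero in $(a,1-b)$. By concavity, this zero is
the only maximizer in $[0,1]$.
\end{proof}

\begin{thm}\label{thm:density}
On $\Omega$, the measure $\mu_X$ has a real-analytic density $\rho>0$. For
$\lambda\in\Omega$, let $\omega_1,\omega_2$ be the subordination functions of
$\nu_1=\widetilde\mu_{|X_1-\lambda|}$ and $\nu_2=\widetilde\mu_{|X_2|}$. Then
the limits $\omega_j(0)=\lim_{\varepsilon\downarrow0}\omega_j(i\varepsilon)$
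exist in $i(0,\infty)$. With $\eta=-i\omega_1(0)$ and
$H_j'=H_{\nu_j}'(\omega_j(0))$, we have
\begin{equation}\label{eq:density}
\pi\rho(\lambda)=\eta^2\tau(h^{-1}k^{-1})
-\frac{2H_2'}{1-H_1'H_2'}\,\frac{|\tau(Zh^{-2})|^2}{\tau(h^{-1})^2}.
\end{equation}
\end{thm}

\begin{proof}
Suppose that $g(\lambda,w)$ is real-valued and real-analytic, with $w$ real,
and that $g_w=0\ne g_{ww}$ at some point. By the implicit function theorem,
the critical point continues to a real-analytic function $w(\lambda)$, and
\[
w_{\lb}=-\frac{g_{w\lb}}{g_{ww}},\qquad
\partial_\lambda\partial_{\lb}\,[g(\lambda,w(\lambda))]
=g_{\lambda\lb}-\frac{|g_{w\lb}|^2}{g_{ww}} .
\]
We work near a point $(\lambda,p)$ given by Lemma \ref{lem:max}. Apply this
remark first to $f(\lambda,s)-ps$, with $w=s$ and with $p$ as a parameter. It
shows that $\varphi$ is jointly real-analytic, with
\[
\varphi_{\lambda\lb}=f_{\lambda\lb}-\frac{|f_{s\lb}|^2}\alpha,\qquad
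\varphi_{p\lb}=-s_{\lb}=\frac{f_{s\lb}}\alpha .
\]
Apply it next to $\varphi$, with $w=p$. Critical points are maximizers, by
concavity. Hence $L$ is real-analytic on $\Omega$, and
\begin{equation}\label{eq:twoterms}
\pi\rho=L_{\lambda\lb}
=\Bigl(f_{\lambda\lb}-\frac{|f_{s\lb}|^2}{\alpha}\Bigr)
+\frac{|f_{s\lb}|^2}{\alpha^2D}.
\end{equation}
The first term is nonnegative by Lemma \ref{lem:f}; this is an instance of
Kiselman's minimum principle \cite{Ki}. If $f_{s\lb}=0$, the first term is
positive. Otherwise the second term is positive. Therefore $\rho>0$.

It remains to rewrite \eqref{eq:twoterms} in the form \eqref{eq:density} used
in \cite{BKZ}. The maximizer is unique, so the second part of Theorem
\ref{thm:var} and \eqref{eq:st} give $\omega_1(0)=ie^{s/2}$ and
$\omega_2(0)=ie^{t/2}$. Differentiating
$H_{\widetilde\mu_{|T|}}(iy)=iy\,(1/f_T'(2\log y)-1)$, we obtain
\[
H_1'=\frac{pq-2\alpha}{p^2},\qquad H_2'=\frac{pq-2\beta}{q^2},\qquad
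1-H_1'H_2'=\frac{2\alpha\beta D}{pq}.
\]
It follows that
\[
-\frac{2H_2'}{p^2(1-H_1'H_2')}=-\frac1{\alpha D}\Bigl(\frac1\beta-\frac2{pq}\Bigr)
=-\frac1\alpha+\frac1{\alpha^2D}.
\]
Multiply by $|f_{s\lb}|^2=\eta^4|\tau(Zh^{-2})|^2$ and use
$p=\eta^2\tau(h^{-1})$ to get \eqref{eq:density}.
\end{proof}

\section{Regularity properties of $\mu_X$}\label{sec:reg}

Integrating \eqref{eq:brown} over a circle gives, for $T\in\Log$,
\begin{equation}\label{eq:circle}
\frac1{2\pi}\int_0^{2\pi}\tau\log|T-\lambda_0-re^{i\theta}|\,d\theta
=\int_\CC\log\max\{r,|\zeta-\lambda_0|\}\,d\mu_T(\zeta).
\end{equation}
We use this identity to turn bounds on $L$ near points of
$\CC\setminus\Omega$ into information about $\mu_X$.

\subsection{No mass on $F_1\cup F_2$}

\begin{thm}\label{thm:nomass}
We have $\mu_X(F_1)=\mu_X(F_2)=0$.
\end{thm}

The proof uses a refinement of the inequality $\tau\log(1+E)\le\tau(E)$.

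\begin{lem}\label{lem:tangent}
Let $E\in L^1(\tau)$ and $N\in\mathcal A$ be selfadjoint, with $E\ge-1$ and
$\|N\|\le\frac12$. Then
\[
\tau\log(1+E)\le\tau(E)-\tau(EN)+\bigl(\tfrac12+\|N\|\bigr)\tau(N^2).
\]
\end{lem}

\begin{proof}
Apply $\log x\le x-1$ to $(1-N)^{1/2}(1+E)(1-N)^{1/2}$. By \eqref{eq:FK},
\[
\tau\log(1+E)+\tau\log(1-N)\le\tau(E)-\tau(EN)-\tau(N).
\]
Now use $-x-\log(1-x)\le(\frac12+|x|)x^2$ for $|x|\le\frac12$.
\end{proof}

\begin{prop}\label{prop:touch}
Let $j\in\{1,2\}$. The function $L$ is finite on $F_j$. For every
$\lambda_0\in F_j$, with at most two exceptions, there is a harmonic
polynomial $Q$ with $Q(0)=L(\lambda_0)$ such that, as $z\to0$,
\begin{align}
L(\lambda_0+z)&\le Q(z)+O(|z|^2),\label{eq:bigO}\\
L(\lambda_0+z)&\le Q(z)+o(|z|^2)\qquad\text{if }\lambda_0+z\in F_j .
\label{eq:smallo}
\end{align}
\end{prop}

\begin{proof}
Fix $\lambda_0\in F_j$ and put $Z=\lambda_0-X_1$. After multiplying $X_1$ and
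$X_2$ by the same positive constant, we may assume that $m_2(X_2)=1$ if $j=1$,
and that $m_{-2}(X_2)=1$ if $j=2$. Taking $x=y=1$ in \eqref{eq:phi2} gives
\begin{equation}\label{eq:trial}
L(\lambda_0+z)\le\sup_{0\le p\le1}
\bigl\{\tau\log(q|Z+z|^2+p)+\tau\log(p|X_2|^2+q)\bigr\}.
\end{equation}

If $j=1$, then $Y=Z^{-1}$ exists and $\|Y\|_2\le1$. By Jensen's inequality,
the second term in braces is at most $0$. By \eqref{eq:FK}, the first equals
$\tau\log|Z|^2+\tau\log(q|1+zY|^2+p|Y|^2)$. In this case we set
\begin{gather*}
L_0=\tau\log|Z|^2,\qquad \ell(z)=2\Re(z\tau(Y)),\qquad t=p,\\
V=|Y|^2-1,\qquad E=tV+(1-t)(|1+zY|^2-1).
\end{gather*}

If $j=2$, then $\|Z\|_2\le1$. The second term in braces equals
$\tau\log|X_2|^2+\tau\log(p+q|X_2|^{-2})$, which is at most $\tau\log|X_2|^2$.
In this case we set
\begin{gather*}
L_0=\tau\log|X_2|^2,\qquad \ell(z)=0,\qquad t=q,\\
V=|Z|^2-1,\qquad E=t(|Z+z|^2-1).
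\end{gather*}

In both cases $0\le L_0<\infty$, by Jensen's inequality, and
\begin{equation}\label{eq:reduce}
L(\lambda_0+z)\le L_0+\sup_{0\le t\le1}\tau\log(1+E).
\end{equation}
In both cases $\tau(V)\le0$, and expanding the squares shows that for
$|z|\le1$,
\begin{equation}\label{eq:E}
\tau(E)\le\ell(z)+2t|z|+|z|^2,\qquad\|E-tV\|_1\le3|z| .
\end{equation}
At $z=0$ these bounds give $L(\lambda_0)\le L_0$. Since $L_0$ equals
$\varphi(\lambda_0,0)$ or $\varphi(\lambda_0,1)$, we have $L(\lambda_0)=L_0$.
Thus
\begin{equation}\label{eq:values}
L(\lambda)=\tau\log|X_1-\lambda|^2\ \text{ on }F_1,\qquad
L(\lambda)=\tau\log|X_2|^2\ \text{ on }F_2,
\end{equation}
and these values are finite.

If $V=0$, then $Z$ is unitary. Then $X_1$ is normal and not a scalar, so its
spectrum contains two distinct points, and $\lambda_0$ is at distance $1$ from
both. At most two points $\lambda_0$ have this property, and we exclude them.

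Put $N_0=\frac12\min(V,1)$ and $c=\tau(N_0^2)>0$. Since $V\ge-1$, we have
$\|N_0\|\le\frac12$ and $\tau(VN_0)\ge2c$. Lemma \ref{lem:tangent} with
$N=tN_0$, together with \eqref{eq:E}, gives
\begin{align*}
\tau\log(1+E)&\le\bigl(\ell(z)+2t|z|+|z|^2\bigr)
+\bigl(\tfrac32t|z|-2ct^2\bigr)+ct^2\\
&\le\ell(z)+(1+4/c)|z|^2 .
\end{align*}
By \eqref{eq:reduce}, this proves \eqref{eq:bigO} for any $Q$ whose affine
part is $L_0+\ell$. If $j=2$, we take $Q=L_0$, and \eqref{eq:smallo} follows
from \eqref{eq:values}.

If $j=1$, we take $Q(z)=L_0+\ell(z)-\Re(z^2\tau(Y^2))$. Let $W=zY+\bar zY^*$,
so that $\frac12\|W\|_2^2=|z|^2\|Y\|_2^2+\Re(z^2\tau(Y^2))$. Fix
$Y_0\in\mathcal A$ and let $N=zY_0+\bar zY_0^*$. For small $z$ with
$\lambda_0+z\in F_1$, \eqref{eq:values} and Lemma \ref{lem:tangent} give
\begin{align*}
L(\lambda_0+z)&=L_0+\tau\log(1+W+|z|^2|Y|^2)\\
&\le L_0+\ell(z)+|z|^2\|Y\|_2^2-\tau(WN)+\tfrac12\tau(N^2)+O(|z|^3)\\
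&=Q(z)+\tfrac12\|W-N\|_2^2+O(|z|^3).
\end{align*}
Here $\|W-N\|_2\le2|z|\,\|Y-Y_0\|_2$. Since $\mathcal A$ is dense in
$L^2(\tau)$, \eqref{eq:smallo} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nomass}]
Since $L$ is finite on $F_j$, \eqref{eq:brown} shows that the exceptional
points are not atoms. Let $\lambda_0$ be any other point of $F_j$, and let
$\DD(\lambda_0,r)$ be the disk of radius $r$ centered at $\lambda_0$. By
\eqref{eq:circle}, the mean of $L(\lambda_0+z)-Q(z)$ over $|z|=r$ is
\[
2\int_\CC\log^+\frac r{|\zeta-\lambda_0|}\,d\mu_X(\zeta)
\ge\mu_X(\DD(\lambda_0,r/2)).
\]
Integrating over the radius, we obtain
\[
r^2\mu_X(\DD(\lambda_0,r/4))\le\int_{|z|<r}(L(\lambda_0+z)-Q(z))\,d^2z .
\]
By Proposition \ref{prop:touch}, the right side is $O(r^4)$, and it is
$o(r^4)$ if $\lambda_0$ is a Lebesgue density point of $F_j$. So, as
$r\downarrow0$, the ratio $\mu_X(\DD(\lambda_0,r))/\pi r^2$ stays bounded at
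every nonexceptional point of $F_j$, and it tends to $0$ almost everywhere on
$F_j$.

For any finite measure, this ratio tends to $\infty$ almost everywhere with
respect to the singular part, and it tends to the density of the absolutely
continuous part almost everywhere with respect to area
\cite[Theorems 7.14 and 7.15]{Ru}. Hence both parts of $\mu_X$ vanish on $F_j$.
\end{proof}

\subsection{The atoms}\label{sec:atoms}

The function $t\mapsto\sigma_t(T)$ is nonincreasing on $(0,1)$ and has the
same distribution as $|T|$. It vanishes exactly when $t\ge1-\kappa(T)$, and
$|\sigma_t(T-z)-\sigma_t(T)|\le|z|$; see \cite{FaK}. In particular,
$q\mapsto J_q(T)$ is concave, and $J_1(T)=\tau\log|T|$.

\begin{lem}\label{lem:maxplus}
For $A,B$ as in Theorem \ref{thm:var}, let
$J=\sup_{0\le q\le1}(J_q(A)+J_{1-q}(B))$. Then
\[
J-\log2\le\tau\log|A+B|\le J+\log2 .
\]
\end{lem}

\begin{proof}
We have $-\log2\le p\log p+q\log q\le0$. By Theorem \ref{thm:var} and
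\eqref{eq:phi}, it suffices to show that
\[
2J_q(T)\le u_T(p)\le2J_q(T)+\log2 .
\]
This is clear for $p=0,1$. For $0<p<1$, write $\sigma_t=\sigma_t(T)$ and
\[
f_T(s)-ps=\int_0^q\log(\sigma_t^2+e^s)\,dt+\int_q^1\log(1+e^{-s}\sigma_t^2)\,dt .
\]
The lower bound is immediate. For the upper bound, take $e^s=\sigma_q^2$ if
$\sigma_q>0$, and let $s\to-\infty$ if $\sigma_q=0$.
\end{proof}

For $T\in\Log$ and $0<r<1$, put
\[
I_q(T,r)=\frac1{2\pi\log r}\int_0^{2\pi}J_q(T-re^{i\theta})\,d\theta .
\]
The integrand is upper semicontinuous by Fatou's lemma, and it lies between
$qJ_1(T-re^{i\theta})$ and $\tau\log(1+|T|)$. So the integral is finite, by
\eqref{eq:circle}. Passing from $J_q$ to $I_q$ reverses inequalities, and it
turns constants into terms that vanish as $r\downarrow0$. By
\eqref{eq:circle} and dominated convergence,
\begin{equation}\label{eq:I1}
\lim_{r\downarrow0}I_1(T-\lambda_0,r)=\mu_T(\{\lambda_0\}).
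\end{equation}
For $t\ge1-\kappa(T)$ we have $\sigma_t(T-z)\le|z|$. If $q\ge1-\kappa(T)$ and
$0<|z|<1$, it follows that
$J_q(T-z)\le(q+\kappa(T)-1)\log|z|+\tau\log(1+|T|)$. Therefore
\begin{equation}\label{eq:Iq}
\liminf_{r\downarrow0}I_q(T,r)\ge q+\kappa(T)-1,\qquad1-\kappa(T)\le q\le1 .
\end{equation}
The case $q=1$ shows that $\kappa(T-\lambda_0)\le\mu_T(\{\lambda_0\})$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $b=\kappa(X_2)<1$. Every point of $S$ is an atom of $\mu_{X_1}$ of mass at
least $1-b$, so $S$ is finite. Parts (2) and (3) now follow from Theorems
\ref{thm:density} and \ref{thm:nomass}. They show that the support of $\mu_X$
lies between $\overline\Omega$ and $\overline\Omega\cup S$. At a point
$\lambda\in S$, both $X_1-\lambda$ and $X_2$ have nonzero kernel, so $\lambda$
is outside the closed set $F_1\cup F_2$. Since $S$ is finite, this gives
$S\subset\overline\Omega$. With Lemma \ref{lem:f}, part (1) is proved.

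For (4), let $\lambda_0\in S$ and $T=X_1-\lambda_0$, and write
$m=\mu_X(\{\lambda_0\})$ and $m'=\mu_{X_1}(\{\lambda_0\})$. Apply Lemma
\ref{lem:maxplus} to $A=T-z$ and $B=X_2$, where $|z|<1$. The number
$J_{1-q}(X_2)$ is $-\infty$ for $q<b$, is finite for $q>b$, and never exceeds
$\tau\log(1+|X_2|)$. Also, $J_q(T-z)\le J_b(T-z)+\tau\log(1+|T|)$ for $q\ge b$.
This gives the second inequality in
\[
(1-\delta)J_b(T-z)+\delta J_1(T-z)-C_\delta
\le J_1(X-\lambda_0-z)\le J_b(T-z)+C,
\]
where $0<\delta<1$ and the constants do not depend on $z$. The first
inequality follows from the choice $q=(1-\delta)b+\delta$ and concavity. By
\eqref{eq:I1},
\[
\limsup_{r\downarrow0}I_b(T,r)\le m\le
(1-\delta)\liminf_{r\downarrow0}I_b(T,r)+\delta m' .
\]
Letting $\delta\downarrow0$ proves \eqref{eq:atom}, including the existence of
the limit.

The lower bound in \eqref{eq:atombounds} is \eqref{eq:Iq} with $q=b$. For the
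upper bound, note that $0<1-a\le b$, and take $0<c<1-a$. Then $\sigma_c(T)>0$,
so $J_c(T-z)\ge c\log(\sigma_c(T)/2)$ for small $z$. By concavity,
\[
J_b(T-z)\ge\frac{b-c}{1-c}\,J_1(T-z)+\frac{1-b}{1-c}\,J_c(T-z).
\]
Hence $m\le\frac{b-c}{1-c}\,m'$. Letting $c\uparrow1-a$ completes the proof
of (4).

For (5), we first check that $\mu_{X_2}(\{0\})=b$. We know that
$\mu_{X_2}(\{0\})\ge b$. Lemma \ref{lem:maxplus} with $A=-z$ gives
$J_1(X_2-z)\ge q\log|z|-C_q$ for every $q\in(b,1)$, so
$\mu_{X_2}(\{0\})\le b$ by \eqref{eq:I1}. Now let $X_1$ be normal, so that
$\mu_{X_1}(\{\lambda_0\})=\kappa(X_1-\lambda_0)$. If $\lambda_0\in S$, the two
bounds in \eqref{eq:atombounds} coincide and give (5). If $\lambda_0\notin S$,
both sides of (5) are zero.
\end{proof}

\section{An example}\label{sec:ex}

Theorem \ref{thm:var} allows $A$ to be a nonzero scalar, so it also covers a
single $R$-diagonal operator $B\in\Log$. Suppose that $|B|$ is not a scalar,
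and take $A=-\lambda$ with $|\lambda|=r>0$. Then
\[
\tau\log|B-\lambda|^2=\max_{0\le q\le1}
\bigl\{q\log r^2+u_B(q)+p\log p+q\log q\bigr\}.
\]
By \eqref{eq:circle}, the right derivative of the left side with respect to
$\log r^2$ is $\mu_B(\{|\zeta|\le r\})$. The derivative of the right side is
the maximizer $q$, when this is unique. The point $q=f_B'(t)$ is critical
exactly when $r^2=e^tp/q$, and it is then the unique maximizer, by concavity
and \eqref{eq:convex}. Hence
\[
\mu_B(\{|\zeta|\le r\})=f_B'(t)\quad\text{for}\quad
r^2=e^t\,\frac{1-f_B'(t)}{f_B'(t)},\qquad t\in\RR .
\]
This is the formula of \cite{HL,HS} in parametric form.

\begin{thebibliography}{99}

\bibitem{AJ} O. Arizmendi and S. G. G. Johnston, \emph{Free probability via
entropic optimal transport}, arXiv:2309.12196.

\bibitem{BB} S. T. Belinschi and H. Bercovici, \emph{A new approach to
subordination results in free probability}, J. Anal. Math. \textbf{101}
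(2007), 357--365.

\bibitem{BYZ} S. T. Belinschi, Z. Yin, and P. Zhong, \emph{The Brown measure
of a sum of two free random variables, one of which is triangular elliptic},
arXiv:2209.11823.

\bibitem{BCG} D. Belius, F. Concetti, and G. Genovese, \emph{Variational
formula for the logarithmic potential of free additive convolutions},
arXiv:2506.19064.

\bibitem{BKZ} H. Bercovici, Y. Kitagawa, and P. Zhong, \emph{The Brown measure
of a sum of two free nonselfadjoint random variables, one of which is
$R$-diagonal}, arXiv:2209.12379. Numbering refers to the three-author version.

\bibitem{Bi} P. Biane, \emph{Processes with free increments}, Math. Z.
\textbf{227} (1998), 143--174.

\bibitem{BL} P. Biane and F. Lehner, \emph{Computation of some examples of
Brown's spectral measure in free probability}, Colloq. Math. \textbf{90}
(2001), 181--211.

\bibitem{Br} L. G. Brown, \emph{Lidski\u{\i}'s theorem in the type II case},
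Geometric methods in operator algebras (Kyoto, 1983), Pitman Res. Notes Math.
Ser. \textbf{123}, Longman, 1986, 1--35.

\bibitem{FaK} T. Fack and H. Kosaki, \emph{Generalized $s$-numbers of
$\tau$-measurable operators}, Pacific J. Math. \textbf{123} (1986), 269--300.

\bibitem{FuK} B. Fuglede and R. V. Kadison, \emph{Determinant theory in finite
factors}, Ann. of Math. (2) \textbf{55} (1952), 520--530.

\bibitem{HL} U. Haagerup and F. Larsen, \emph{Brown's spectral distribution
measure for $R$-diagonal elements in finite von Neumann algebras}, J. Funct.
Anal. \textbf{176} (2000), 331--367.

\bibitem{HS} U. Haagerup and H. Schultz, \emph{Brown measures of unbounded
operators affiliated with a finite von Neumann algebra}, Math. Scand.
\textbf{100} (2007), 209--263.

\bibitem{HZ} C.-W. Ho and P. Zhong, \emph{Deformed single ring theorems},
arXiv:2210.11147.

\bibitem{JKM} J. Jalowy, Z. Kabluchko, and A. Marynych, \emph{Zeros and
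exponential profiles of polynomials I: Limit distributions, finite free
convolutions and repeated differentiation}, arXiv:2504.11593.

\bibitem{Ka} V. Kargin, \emph{Fuglede--Kadison determinants of shifted matrix
semicircles}, arXiv:2610.15180.

\bibitem{Ki} C. O. Kiselman, \emph{The partial Legendre transformation for
plurisubharmonic functions}, Invent. Math. \textbf{49} (1978), 137--148.

\bibitem{KPZ} Y. Kitagawa, M. Popa, and P. Zhong, \emph{Freely infinitely
divisible $R$-diagonal elements and Brown measure}, arXiv:2605.25434.

\bibitem{MSS} A. W. Marcus, D. A. Spielman, and N. Srivastava, \emph{Finite
free convolutions of polynomials}, arXiv:1504.00350.

\bibitem{NS} A. Nica and R. Speicher, \emph{Lectures on the combinatorics of
free probability}, Cambridge University Press, 2006.

\bibitem{Ru} W. Rudin, \emph{Real and complex analysis}, 3rd ed.,
McGraw-Hill, 1987.

\bibitem{Vo} D. Voiculescu, \emph{The analogues of entropy and of Fisher's
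information measure in free probability theory, I}, Comm. Math. Phys.
\textbf{155} (1993), 71--92.

\bibitem{Zh} P. Zhong, \emph{Brown measure of the sum of an elliptic operator
and a free random variable in a finite von Neumann algebra}, Amer. J. Math.
\textbf{148} (2026).

\end{thebibliography}

\end{document}
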